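# Canonical covers for subgroups of L-groups of any rank, and the obstruction to L-embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaletha showed that, over a local field, a full reductive subgroup of maximal rank in an L-group is the L-group of a canonical double cover. We remove the rank hypothesis, over local and global fields, using covers of explicit degree. For endoscopy twisted by an automorphism of order $m$ the degree is $\operatorname{lcm}(2,m)$, and this is optimal. In maximal rank we compute the double cover and determine exactly when an ordinary L-embedding ${}^LH\to{}^LG$ exists. It always exists over a local field other than $\mathbb R$ and the odd-degree extensions of $\mathbb Q_2$.

## 1. Introduction

Let $F$ be a local or global field of any characteristic, with absolute Galois group $\Gamma$ and Weil group $W$. Let $\mathbb A$ be $F$ in the local case and the adele ring in the global case. Let $G$ be a connected reductive $F$-group. Fix a $\Gamma$-stable pinning $(\hat T,\hat B,\{X_\alpha\})$ of $\hat G$, with Weyl group $\Omega$, and put ${}^LG=\hat G\rtimes W$. Cocycles and characters are continuous.

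Call a closed subgroup $\mathcal H\subset{}^LG$ *full* if it surjects onto $W$ and $\hat H=\mathcal H\cap\hat G$ is a connected reductive algebraic subgroup. The outer action of $W$ on $\hat H$ factors through a finite Galois group. It determines an inner class of $F$-groups, and $H$ denotes any member of that class. There may be no L-isomorphism ${}^LH\to\mathcal H$, and there is usually no canonical one.

### Previous results

- Langlands [L1] proved that an L-embedding ${}^LH\to{}^LG$ exists for maximal tori, and for ordinary endoscopic groups when $G_{\rm der}$ is simply connected. Shelstad [Sh] studied the real case. In general one replaces $H$ by an auxiliary $z$-pair [KS, §2.2].
- Kaletha [K1], extending Adams–Vogan [AV1], attached to a maximal torus or twisted Levi subgroup over a local field a canonical double cover whose L-group embeds canonically in ${}^LG$. He proved the local Langlands correspondence for these covers of tori.
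- The strongest general result I know is Kaletha's [K2]. If $F$ is local, $H$ is quasi-split and **$\hat H$ has maximal rank**, then $\mathcal H$ is the L-group of a canonical double cover of $H(F)$.

Zhao [Zh] gives a framework for covers over general bases that includes Kaletha's. The recent papers [FK] and [GLT] develop and apply the covers of [K1].

### New results

Fix a pinning of $\hat H$, let $\mathcal Z$ be its stabilizer in $\mathcal H$, and put $Z=Z(\hat H)$. There is an extension
$$1\to Z\to\mathcal Z\to W\to1. \tag{1.1}$$
Its splittings are the L-isomorphisms ${}^LH\to\mathcal H$ that are the identity on $\hat H$.

A **$d$-structure** on $\mathcal H$ is a class $\psi\in H^1(\mathcal Z,Z)$ whose restriction to $Z$ is $z\mapsto z^d$. This notion is independent of the pinning, since two pinnings differ by a unique element of $\hat H/Z$. A $d$-structure exists exactly when $d$ kills the class of (1.1). In particular, the L-group of any $d$-fold cover in the sense of [K2] has one.

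Conversely, §2 attaches to a $d$-structure a $d$-fold cover $\tilde H$ of $H(\mathbb A)$. Its L-group is $\mathcal H$, in the sense of Proposition 2.1, and its L-embedding is the inclusion $\mathcal H\subset{}^LG$. The problem is to find a canonical $d$-structure, with $d$ bounded independently of the Galois action on $\hat H$.

Fix a positive definite rational form on $X_*(\hat T)_{\mathbb Q}$ invariant under $\Omega\rtimes\Gamma$. For semisimple $G$ the Killing form is a canonical choice. Conjugate a maximal torus $S$ of $\hat H$ into $\hat T$, and let $\mathrm{pr}:X_*(\hat T)\to X_*(S)_{\mathbb Q}$ be the orthogonal projection. For $0\ne\lambda\in X^*(S)$ put
$$c_\lambda=\sum_{\alpha|_S=\lambda}\alpha^\vee,$$
where $\alpha$ runs over roots of $\hat G$. Call $d\geq1$ **admissible** if
$$d\,\mathrm{pr}(X_*(\hat T))\subset X_*(S),\qquad d\,\mathrm{pr}(c_\lambda)\in2X_*(S)\quad\text{for all }\lambda. \tag{1.2}$$
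This depends only on $\hat H\subset\hat G$ and the form. Twice the denominator of $\mathrm{pr}$ is always admissible.

**Theorem A (any rank).** *Let $\mathcal H$ be full and $d$ admissible. Then $\mathcal H$ has a canonical $d$-structure. It depends on the form only through $\mathrm{pr}$, and is compatible with $\hat G$-conjugation and localization. Hence $\mathcal H$ is the L-group of a canonical central extension*
$$1\to\mu_d(\mathbb C)\to\tilde H\to H(\mathbb A)\to1,$$
*canonically split over $H(F)$ when $F$ is global. If $H$ is a torus, the local and global Langlands correspondences hold for $\tilde H$.*

*In maximal rank $d=2$ is admissible. For maximal tori and twisted Levi subgroups over local fields, one recovers the covers and the correspondence of [K1].*

**Theorem B (the degree).**

1. *Let $A$ be a finite group of automorphisms of $\hat G$ preserving the form. If a maximal torus of $\hat H$ is also a maximal torus of $(\hat G^A)^\circ$, then $\operatorname{lcm}(2,|A|)$ is admissible. The cover is the same for all such forms.*
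2. *Every twisted endoscopic datum for which the pinned automorphism $\hat\theta$ has finite order $m$ has a canonical cover of degree $\operatorname{lcm}(2,m)$.*
3. *For every $m$ there is such a datum over $\mathbb Q$ which has a $d$-structure only if $\operatorname{lcm}(2,m)\mid d$. There is also one over some $\mathbb Q_p$ which has a $d$-structure only if $m\mid d$.*

So double covers do not suffice beyond maximal rank.

Now suppose $\hat H$ has maximal rank. Let $2\rho_G$ and $2\rho_H$ be the sums of the positive coroots of $\hat G$ and $\hat H$, and put
$$e=(2\rho_G-2\rho_H)(-1)\in Z^\Gamma .$$
Define $\epsilon:\Gamma\to\{0,1\}$ by $\sigma(\sqrt{-1})=(-1)^{\epsilon(\sigma)}\sqrt{-1}$, with $\epsilon=0$ in characteristic 2. For a finite extension $E/F$, let $C_E$ be $E^\times$ or the idele class group. Let $\kappa$ be the character of $C_F$ corresponding to $(-1)^\epsilon$. Finally, let
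$$1\to\mathbb G_m\to H_e\to H\to1$$
be the central extension with dual group $(\hat H\times\mathbb C^\times)/\langle(e,-1)\rangle$, which maps to $\mathbb C^\times$ by $(h,c)\mapsto c^2$.

**Theorem C (maximal rank).**

1. *The extension (1.1) is represented by the cocycle $(\sigma,\sigma')\mapsto e^{\epsilon(\sigma)\epsilon(\sigma')}$.*
2. *The canonical double cover $\tilde H$ is isomorphic, non-canonically, to the pushout of $H_e(\mathbb A)$ along $\kappa:\mathbb A^\times\to\{\pm1\}$.*
3. *Let $E/F$ be a finite Galois extension splitting $H$. The inclusion $\hat H\subset\hat G$ extends to an L-embedding ${}^LH\to{}^LG$ with image $\mathcal H$ if and only if*
$$\kappa(f(e))=1\quad\text{for all }f\in\operatorname{Hom}_\Gamma(\pi_0(Z),C_E).$$
4. *If $-1$ is a sum of two squares in $F$, such an embedding always exists, even between the Galois forms of the L-groups. Over every other local field, it fails to exist for some ordinary endoscopic datum.*

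The local fields in which $-1$ is not a sum of two squares are $\mathbb R$ and the odd-degree extensions of $\mathbb Q_2$. Over all other local fields, and over all function fields, Langlands' hypothesis on $G_{\rm der}$ can therefore be dropped.

**Sources of the ideas.** The Tits cocycle and $a$-data come from [LS]. The use of the Tits section to produce covers comes from [K1, K2]. Section 2 repackages $z$-pairs, with the choices removed as in [MW, I.2.5]. The group $H_e$ is a variant of a construction in [BG], and the action of the Chevalley involution on the Tits group is used in [AV2]. The new arguments are in §§3–5.

## 2. The cover attached to a $d$-structure

We use two standard results.

- Langlands' homomorphism sends $H^1(W,Z(\hat H))$ to characters of $H(\mathbb A)$, trivial on $H(F)$ in the global case. It is compatible with localization, pullback to central extensions by tori, and restriction to central tori. For a torus it is bijective locally. Globally it surjects onto the automorphic characters, with kernel the locally trivial classes. See [Bo, §§9–10] and [L2].
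- Every topological extension of $W$ by the complex dual of an $F$-torus splits [Ra].

A *presentation* of $\mathcal H$ is a pair $(H_1,b)$. Here $1\to D\to H_1\to H\to1$ is a central extension by an induced torus, and $b:\mathcal Z\to Z(\hat H_1)$ is a 1-cocycle extending the inclusion of $Z$. Presentations exist. Indeed, if $H_1$ is a $z$-extension, then $Z(\hat H_1)$ is a torus, so the pushout of (1.1) to it splits.

The image $\bar b$ of $b$ in $\hat D$ descends to $W$ and defines a character $\chi$ of $D(\mathbb A)$. If $\psi$ is a $d$-structure, then $b^d\psi^{-1}$ also descends to $W$. It defines a character $\nu$ of $H_1(\mathbb A)$ restricting to $\chi^d$ on $D(\mathbb A)$. Set
$$\tilde H=\frac{\{(h,c)\in H_1(\mathbb A)\times\mathbb C^\times:\ \nu(h)c^d=1\}}{\{(x,\chi(x)^{-1}):\ x\in D(\mathbb A)\}}. \tag{2.1}$$
Since $D$ is induced, $H_1(\mathbb A)\to H(\mathbb A)$ is open and surjective. So $\tilde H$ is a topological central extension of $H(\mathbb A)$ by $\mu_d(\mathbb C)$. A representation is *genuine* if $\mu_d(\mathbb C)$ acts by its tautological character.

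**Proposition 2.1.**

1. *The cover is independent of the presentation, up to canonical isomorphism. If $F$ is global, it splits canonically over $H(F)$ and restricts to the local covers.*
2. *Genuine representations of $\tilde H$ are the representations of $H_1(\mathbb A)$ on which $D(\mathbb A)$ acts by $\chi$. The $\hat H$-classes of L-homomorphisms into $\mathcal H$ are the classes of L-homomorphisms into ${}^LH_1$ whose projection to $\hat D$ is the parameter of $\chi$.*
3. *Let $H$ be a torus. There is a canonical map $\varphi\mapsto\theta_\varphi$ from $\hat H$-classes of L-homomorphisms $W\to\mathcal H$ to genuine characters of $\tilde H$. It is compatible with twisting by $H^1(W,\hat H)$, and $\theta_\varphi^d$ has parameter $\psi\circ\varphi$. Locally it is bijective. Globally it surjects onto the genuine characters trivial on $H(F)$, and its fibres are the orbits of the locally trivial classes.*

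*Proof.* (1) For two presentations, $b_1b_2^{-1}$ descends to $W$ and defines a character $\eta$ of $(H_1\times_HH_2)(\mathbb A)$. It restricts to $\chi_1\chi_2^{-1}$ on $(D_1\times D_2)(\mathbb A)$, and $\eta^d=\nu_1\nu_2^{-1}$. Therefore
$$(h_1,c)\mapsto(h_2,c\,\eta(h_1,h_2))$$
is a well-defined isomorphism of covers. These isomorphisms are transitive. The global splitting is induced by $h\mapsto(h,1)$ on $H_1(F)$. All the data localize.

(2) The representations correspond by $\pi(h,c)=c\,\pi_1(h)$. The cocycle $b$ identifies $\mathcal H$ with
$$\{g\rtimes w\in{}^LH_1:\ \bar g=\bar b(w)\}.$$
An L-homomorphism whose projection is cohomologous to $\bar b$ can be conjugated into this subgroup. If two L-homomorphisms into $\mathcal H$ are conjugate by $g\in\hat H_1$, then $\bar g\in\hat D^\Gamma$. This group is connected, so it is the image of $Z(\hat H_1)^\Gamma$. Hence $g$ can be taken in $\hat H$.

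(3) Put $\theta_\varphi(h,c)=c\,\theta_1(h)$, where $\theta_1$ has parameter $b\circ\varphi$. This is compatible with the isomorphisms in (1), and $\theta_\varphi^d=\nu^{-1}\theta_1^d$ has parameter $\psi\circ\varphi$.

Parameters exist by [Ra], and their classes form a torsor under $H^1(W,\hat H)$. The genuine characters in question form a torsor under the characters of $H(F)$, respectively of $H(\mathbb A)/H(F)$. The map is equivariant, so the assertions follow from Langlands' theorem for tori. ∎

## 3. Proof of Theorem A

Let $n:\Omega\rtimes W\to N_{\hat G}(\hat T)\rtimes W$ be the Tits section. By [LS, Lemma 2.1.A],
$$n(u)n(u')=t(u,u')\,n(uu'),\qquad t(u,u')=\prod_{\substack{\alpha>0,\ u^{-1}\alpha<0\\ (uu')^{-1}\alpha>0}}\alpha^\vee(-1). \tag{3.1}$$

### A cocycle on the normalizer of a subtorus

Call a torus $S\subset\hat T$ *standard* if some $y\in X_*(S)$ satisfies $\langle\alpha,y\rangle>0$ for every positive root $\alpha$ that is nontrivial on $S$. The sign of a root that is nontrivial on $S$ then depends only on its restriction to $S$. Every torus in $\hat G$ is conjugate to a standard one: move it into $\hat T$, and make a generic cocharacter of it dominant.

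Consider the standard tori that are ${}^LG$-conjugate to a maximal torus of $\hat H$. For each such $S$ put $M_S=Z_{\hat G}(S)$. The coroots of $M_S$ are orthogonal to $X_*(S)$. By (1.2), $d\,\mathrm{pr}$ therefore defines a homomorphism
$$r_S:M_S\to S,\qquad r_S(t)=t^d\quad(t\in S).$$
Since the form is invariant, these homomorphisms are compatible with ${}^LG$-conjugation.

Suppose $g\in{}^LG$ conjugates one such torus $S$ to another, $S'$. By conjugacy of Borel pairs in $M_{S'}$, there is a unique expression
$$g=m\,n(u),\qquad m\in M_{S'},$$
in which $u\in\Omega\rtimes W$ carries $S$ to $S'$ and the positive roots of $M_S$ to those of $M_{S'}$. Define $\Psi(g)=r_{S'}(m)\in S'$.

**Lemma 3.1.** *If $g'$ conjugates $S_0$ to $S_1$ and $g$ conjugates $S_1$ to $S_2$, then*
$$\Psi(gg')=\Psi(g)\cdot g\Psi(g')g^{-1}.$$

*Proof.* Write $g=m\,n(u)$ and $g'=m'n(u')$. Then
$$gg'=m\cdot n(u)m'n(u)^{-1}\cdot t(u,u')\cdot n(uu'),$$
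so it suffices to show $r_{S_2}(t(u,u'))=1$.

No root of $M_{S_2}$ occurs in (3.1), because $u^{-1}$ preserves its sign. For any other root $\alpha$, the three signs in (3.1) depend only on $\alpha|_{S_2}$, because all three tori are standard. So $t(u,u')$ is a product of elements $c_\lambda(-1)$. By (1.2), $r_{S_2}$ kills each of them. ∎

Thus $\Psi$ is a 1-cocycle $N_{{}^LG}(S)\to S$ restricting to the $d$-th power on $S$. It is continuous, since it equals $r_S$ on an open subgroup $M_S\times W_E$.

Lemma 3.1 also shows that conjugation from $S$ to $S'$ identifies the two cocycles up to a coboundary. Hence every maximal torus $S$ of $\hat H$, standard or not, carries a well-defined class
$$[\Psi]\in H^1(N_{{}^LG}(S),S),$$
compatible with conjugation.

### Passing from $S$ to $Z$

Let $S$ be the torus in the pinning of $\hat H$. Let $\Delta$ be the set of simple roots of $\hat H$, and $\Omega_H$ its Weyl group. For $\beta\in\Delta$, let $n_\beta$ be the Tits lift *in $\hat H$* of the reflection $s_\beta$.

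**Lemma 3.2.** *Every representative $\Psi$ satisfies $\Psi(n_\beta)\in\beta^\vee(\mathbb C^\times)$.*

*Proof.* Coboundaries have this property, so we may compute in any standard position.

Put $S_\beta=(\ker\beta)^\circ$ and $L=Z_{\hat G}(S_\beta)$. Take $y_0\in X_*(S_\beta)$ generic and $N$ large, and make $Ny_0+\beta^\vee$ dominant. Then $S$ is standard and $y_0$ is dominant, so $L$ is a standard Levi subgroup.

The element $n_\beta$ lies in an image of $\mathrm{SL}_2$ centralizing $S_\beta$, hence in $L_{\rm der}$. Write $n_\beta=m\,n(u)$ as above. Since $M_S\subset L$, the element $u$ lies in the Weyl group of $L$, and so $n(u)\in L_{\rm der}$. Thus $m$ belongs to
$$M_S\cap L_{\rm der}=Z_{L_{\rm der}}(\beta^\vee(\mathbb C^\times)).$$
This group is connected reductive, with maximal torus generated by the coroots of $L$. Those coroots, like $\beta^\vee$, are orthogonal to $X_*(S_\beta)$. They therefore project into $\mathbb Q\beta^\vee$. Hence $r_S(m)\in\beta^\vee(\mathbb C^\times)$. ∎

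Write $\Psi(n_\beta)=\beta^\vee(x_\beta)$ and choose $t\in S$ with $\beta(t)=x_\beta$ for all $\beta\in\Delta$. After multiplying $\Psi$ by the coboundary of $t$, we have
$$\Psi(n_\beta)=1\qquad(\beta\in\Delta). \tag{3.2}$$
This determines $\Psi$ up to the coboundary of an element of $S^{\Omega_H}$. For $x\in\mathcal Z$, the relation $xn_\beta=n_{x\beta}x$ gives $\Psi(x)=s_{x\beta}\Psi(x)$. So $\Psi(\mathcal Z)\subset S^{\Omega_H}$.

**Lemma 3.3.** *There is a canonical $\mathcal Z$-equivariant retraction $q:S^{\Omega_H}\to Z$.*

*Proof.* For $t\in S^{\Omega_H}$ we have $\beta^\vee(\beta(t))=1$. So $\beta(t)=1$ unless $\beta$ lies in
$$\Delta'=\{\beta\in\Delta:\beta^\vee\in2X_*(S)\}.$$
If $\beta\in\Delta'$, all Cartan integers $\langle\gamma,\beta^\vee\rangle$ are even. Hence $\beta$ is the short simple root of a component of type $B_k$, where $B_1=A_1$.

In the usual coordinates $\beta^\vee=2\mathbf e_k$, so every $\mathbf e_j$ lies in $X_*(S)$. Thus so does the fundamental coweight $\varpi_\beta=\mathbf e_1+\dots+\mathbf e_k$. Put
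$$q(t)=t\prod_{\beta\in\Delta'}\varpi_\beta(\beta(t))^{-1}.$$
This homomorphism has the required properties. ∎

Define $\psi=q\circ\Psi|_{\mathcal Z}$, with $\Psi$ normalized by (3.2). Its class is well defined, and $\psi(z)=z^d$ on $Z$. The construction commutes with conjugation, so it is independent of the pinning of $\hat H$. It also commutes with pullback along $W_{F_v}\to W$. Together with Proposition 2.1, this proves the first paragraph of Theorem A.

### Maximal rank

Suppose $S=\hat T$. Then $\mathrm{pr}$ is the identity, $d=2$ is admissible, and $\Psi(t\,n(u))=t^2$.

Use the split model of $\hat G$ over $\mathbb Z$ given by its pinning, and let $\mathsf N$ be the normalizer of $\hat T$ in this model. Then $\mathsf N(\mathbb Z)=\hat T[2]\,n(\Omega)$. Each root space has an integral generator $X_\alpha$, unique up to sign. Call a pinning $(\hat T,\hat B\cap\hat H,\{X_\beta\})$ of $\hat H$ *integral* if it consists of such generators.

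For an integral pinning, $n_\beta\in\mathsf N(\mathbb Z)$, so (3.2) already holds. If $t\,n(u)\in\mathcal Z$, then $\beta(t)=\pm1$ for all $\beta\in\Delta$, so $t^2\in Z$. Therefore
$$\psi(t\,n(u))=t^2. \tag{3.3}$$

Now let $F$ be local and let $H$ be a twisted Levi subgroup, possibly a maximal torus. In [K1, §§4.1, 6], the cover $H(F)_\pm$ is pulled back from $H_{\rm ab}(F)_\pm$. Its L-group is a twisted product $\hat H\boxtimes W$, embedded by $h\boxtimes w\mapsto h\,n(u_w)$, where $n(u_w)$ preserves the standard pinning of $\hat H$. So $\psi(z\boxtimes w)=z^2$.

Choose a genuine character $\theta$ of $H_{\rm ab}(F)_\pm$, with parameter $w\mapsto a(w)\boxtimes w$. Then $H_1=H$ and $b(z\boxtimes w)=z\,a(w)^{-1}$ form a presentation. By [K1, §3.4], $\theta^2$ has parameter $a^2$, so $\nu=\theta^{-2}$. Thus $\tilde h\mapsto(h,\theta(\tilde h))$ is an isomorphism from $H(F)_\pm$ to (2.1).

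Changing $\theta$ changes this map by the transition isomorphism of Proposition 2.1, so the identification is canonical. For a torus, both correspondences send the chosen parameter to $\theta$, and both respect twisting. They therefore agree. This completes the proof of Theorem A. ∎

## 4. Bounding the degree

*Proof of Theorem B(1).* Let $S$ be the common maximal torus, and put $M=M_S$. Write $\mathfrak s$ and $\mathfrak m$ for the Lie algebras. The group $A$ preserves $M$. Since $(\hat G^A)^\circ$ is reductive, $\mathfrak m^A=\mathfrak s$.

Extend $\mathrm{pr}$ to a linear map $\mathfrak m\to\mathfrak s$ vanishing on $[\mathfrak m,\mathfrak m]$. It is $A$-invariant and is the identity on $\mathfrak s$. Hence
$$\sum_{a\in A}aX=|A|\,\mathrm{pr}(X)\qquad(X\in\mathfrak m). \tag{4.1}$$
In particular, $\mathrm{pr}$ is independent of the form.

We prove that $|A|\,\mathrm{pr}$ is integral at each prime $\ell$. Give $M$ its split $\mathbb Q$-structure. The action of $A$ is defined over a finitely generated field, which embeds in a finite extension $k$ of $\mathbb Q_\ell$. Identity (4.1) remains valid over $k$.

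By the Bruhat–Tits fixed point theorem, $A$ fixes a point $x$ in the reduced building of $M_k$. It therefore preserves the parahoric lattice $\mathfrak m_x$. Let $T'$ be a split maximal torus whose apartment contains $x$. Then
$$\mathfrak m_x\cap\operatorname{Lie}T'=X_*(T')\otimes\mathcal O_k.$$
Since $S$ is a subtorus of $T'$, it follows that $\mathfrak m_x\cap\mathfrak s=X_*(S)\otimes\mathcal O_k$. Now (4.1) gives
$$|A|\,\mathrm{pr}(X_*(T'))\subset X_*(S)\otimes\mathcal O_k.$$
Maximal tori of $M$ are conjugate, so the left side equals $|A|\,\mathrm{pr}(X_*(\hat T))$. As $\ell$ was arbitrary, $|A|$ satisfies the first condition of (1.2).

The cocharacter $c_\lambda$ is fixed by the Weyl group of $M$. It is therefore central in $M$, and independent of the maximal torus of $M$ used to define it. Since $A$ fixes $S$ pointwise, $A$ fixes $c_\lambda$. Thus $c_\lambda\in X_*(S)$, and every even integer satisfies the second condition of (1.2). ∎

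For an irreducible finite subgroup $A\subset\mathrm{PGL}_N$ acting on $\mathrm{GL}_N$, this integrality statement is Schur's theorem that $N$ divides $|A|$.

*Proof of Theorem B(2).* A twisted endoscopic datum [KS, §2.1] gives a full subgroup in which $\hat H$ is the connected fixed group of an automorphism $\operatorname{Int}(s)\hat\theta$ preserving a Borel pair. After conjugation, $s\in\hat T$. By Steinberg's theorem [KS, Theorem 1.1.A], $(\hat T^{\hat\theta})^\circ$ is a maximal torus of both $\hat H$ and $(\hat G^{\hat\theta})^\circ$.

Since $\hat\theta$ commutes with $\Gamma$, we can average the form to make it $\hat\theta$-invariant. Apply part (1) with $A=\langle\hat\theta\rangle$. ∎

Part (3) is proved in §6. The bound also gives a version of the canonical factorization of supercuspidal parameters in [K1] with no condition on wild inertia.

**Corollary 4.1.** *Let $F$ be nonarchimedean and let $\varphi:W\to{}^LG$ be a discrete parameter. Let $A$ be the image of wild inertia in $\operatorname{Aut}(\hat G)$. Then $\varphi$ factors canonically through the parameter of a genuine character of a cover of a torus, of degree $\operatorname{lcm}(2,|A|)$.*

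*Proof.* Put $J=(\hat G^A)^\circ$. Inertia acts on $J$ through a finite cyclic group. Let $J_0$ be the connected fixed group, which is reductive.

By discreteness, Frobenius has finitely many fixed points on $J_{0,\rm der}$. A connected group admitting such an automorphism is solvable [St, 10.12], so $J_0$ is a torus. By [KS, Theorem 1.1.A], $S=Z_J(J_0)$ is a maximal torus of $J$. It is normalized by $\varphi(W)$. Apply Theorems A and B(1) to $\mathcal H=S\,\varphi(W)$. ∎

Here $S$ can have smaller rank than $\hat G$, and can even be trivial.

## 5. The obstruction in maximal rank

Conjugate $\mathcal H$ so that $\hat T\subset\hat H$. The stabilizer of $(\hat T,\hat B\cap\hat H)$ in $\mathcal H$ defines a homomorphic section $W\to\Omega\rtimes W$ preserving $\Delta$. Its $\Omega$-component factors through a finite Galois group. It thus comes from a continuous homomorphic section
$$\Gamma\to\Omega\rtimes\Gamma,\qquad\sigma\mapsto u_\sigma.$$
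Put $n_\sigma=n(u_\sigma)$. The next proposition uses only these data and holds over **any field** $F$.

**Proposition 5.1.** *There are an integral pinning of $\hat H$ and a locally constant map $\sigma\mapsto t_\sigma\in\hat T$ such that the elements $\xi(\sigma)=t_\sigma n_\sigma$ preserve the pinning and satisfy*
$$t_\sigma^2=e^{\epsilon(\sigma)},\qquad \xi(\sigma)\xi(\sigma')=e^{\epsilon(\sigma)\epsilon(\sigma')}\xi(\sigma\sigma').$$

The idea is to adjoin a variable $v$ and let $v\mapsto-v$ act through the Chevalley involution. Hilbert's Theorem 90 then gives a pinning-preserving cocycle. The commutation relation between $\Gamma$ and inertia at $v=0$ forces the stated identities.

*Proof.* First suppose $\operatorname{char}F\ne2$. Passing to the perfect closure changes neither $\Gamma$ nor $\epsilon$, so assume $F$ perfect and put $k=\bar F$. Fix an integral pinning $\{X_\beta\}_{\beta\in\Delta}$. Over any coefficient field, preserving the pinning means permuting these vectors.

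**Step 1: the Chevalley involution.** Let $w_G$ and $w_H$ be the longest elements of the two Weyl groups. Put $\Gamma^+=\Gamma\times\{1,j\}$, where $j$ acts on $\hat G$ by the pinned automorphism $-w_G$. For a ring $R$ put $\mathsf N^+(R)=\mathsf N(R)\rtimes\Gamma^+$, with $\Gamma^+$ acting by pinned automorphisms.

Let $C=n(w_G)\rtimes j$. By (3.1), $C^2=(2\rho_G)(-1)$.

If $w\in\Omega$ takes a simple root $\alpha$ to a simple root, then $\operatorname{Ad}n(w)X_\alpha=X_{w\alpha}$ [Sp, 9.3.5]. Applying this to $s_\alpha w_G$ gives
$$\operatorname{Ad}(C)X_\alpha=-X_{-\alpha}$$
for simple $\alpha$, where $[X_\alpha,X_{-\alpha}]$ is the coroot. Hence $C$ inverts $\hat T$ and commutes with $\mathsf N^+(\mathbb Z)$. By conjugation, the displayed formula holds for all integral root vectors.

Let $n_H\in\mathsf N(\mathbb Z)$ be the Tits lift in $\hat H$ of $w_H$. The same facts for $\hat H$ give
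$$n_H^2=(2\rho_H)(-1),\qquad \operatorname{Ad}(n_H)(-X_{-\beta})=X_{-w_H\beta}.$$
So $\vartheta=n_HC$ preserves the pinning of $\hat H$, and $\vartheta^2=e$.

An element preserving the pinning permutes the $n_\beta$, and so commutes with $n_H$. Therefore
$$\vartheta\,(t\,n_\sigma)\,\vartheta^{-1}=t^{-1}n_\sigma\quad\text{if }t\in\hat T(k)\text{ and }t\,n_\sigma\text{ preserves the pinning.} \tag{5.1}$$

The image $u_j=w_Hw_G\rtimes j$ of $\vartheta$ has order two and commutes with every $u_\sigma$. This extends $u$ to a homomorphic section on $\Gamma^+$ preserving $\Delta$.

**Step 2: a cocycle over $k(v)$.** Let $\Gamma$ act on $L=k(v)$ through the coefficients, and put $j(v)=-v$. Then $\Gamma^+=\operatorname{Gal}(L/F(v^2))$. Write ${}^\gamma x$ for the action on $\mathsf N^+(L)$ through the field $L$ alone. This action fixes $\mathsf N^+(\mathbb Z)$.

Choose $a$-data, that is, elements $a_\alpha\in L^\times$ with
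$$a_{-\alpha}=-a_\alpha,\qquad a_{u_\gamma\alpha}=\gamma(a_\alpha).$$
They are constructed one orbit at a time. If $\alpha$ is conjugate to $-\alpha$, take a nonzero trace-zero element of the associated quadratic extension. Otherwise take $1$. Put
$$g_\gamma=\prod_{\alpha>0,\ u_\gamma^{-1}\alpha<0}\alpha^\vee(a_\alpha)\cdot n(u_\gamma).$$
Then $g_{\gamma\delta}=g_\gamma\,{}^\gamma g_\delta$, as in [LS, Lemma 2.2.A]. Indeed, compare the toral factors one pair $\pm\alpha$ at a time. They differ by $\alpha^\vee(a_\alpha/a_{-\alpha})=\alpha^\vee(-1)$ for exactly the roots occurring in (3.1).

The maps $\operatorname{Ad}(g_\gamma)\circ\gamma$ form a continuous semilinear action permuting the lines $LX_\beta$, for $\beta\in\Delta$. By Hilbert 90, there are $y_\beta\in L^\times$ such that this action permutes the vectors $y_\beta X_\beta$.

All the conditions on the $a_\alpha$ and $y_\beta$ are multiplicative identities with signs. Taking the leading term at $v=0$ is a $\Gamma^+$-equivariant homomorphism $L^\times\to k^\times v^{\mathbb Z}$. We may therefore assume that all $a_\alpha$ and $y_\beta$ are monomials.

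**Step 3: making the cocycle constant.** Write
$$g_\gamma\in\mu_\gamma(v)\hat T(k)\,n(u_\gamma),\qquad y_\beta\in k^\times v^{l_\beta}.$$
Then $(\mu_\gamma)$ is a cocycle in $X_*(\hat T)$ for the action through $u$, and
$$\langle u_\gamma\beta,\mu_\gamma\rangle=l_{u_\gamma\beta}-l_\beta.$$
By averaging, $\mu_\gamma=\mu-u_\gamma\mu$ for some $\mu\in X_*(\hat T)_{\mathbb Q}$. The function $\beta\mapsto l_\beta-\langle\beta,\mu\rangle$ is constant on orbits. After adding to $\mu$ an invariant rational combination of coroots of $\hat H$, we have $\langle\beta,\mu\rangle=l_\beta$ for all $\beta\in\Delta$.

Choose an even $N>0$ with $N\mu$ integral, and $\zeta\in k$ with $\zeta^N=-1$. Adjoin $v_1$ with $v_1^N=v$. Let $\Gamma$ fix $v_1$, and let $\tau$ be the $k$-automorphism $v_1\mapsto\zeta v_1$. Restriction to $L$ gives a homomorphism
$$\Gamma'=\langle\tau\rangle\rtimes\Gamma\to\Gamma^+,\qquad\tau\mapsto j.$$
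Write $\sigma(\zeta)=\zeta^{c(\sigma)}$. Since $\zeta^{N/2}$ is a square root of $-1$,
$$\sigma\tau=\tau^{c(\sigma)}\sigma,\qquad c(\sigma)\equiv1+2\epsilon(\sigma)\pmod4. \tag{5.2}$$

Since $k$ is algebraically closed, there is $y\in(N\mu)(v_1)\hat T(k)$ with $\beta(y)=y_\beta$ for all $\beta\in\Delta$. Inflate $g$ to $\Gamma'$, and put
$$g'_\gamma=y^{-1}g_\gamma\,{}^\gamma y.$$
The powers of $v_1$ cancel. So $g'$ is a cocycle with values in $\mathsf N^+(k)$, and every $g'_\gamma$ preserves the pinning.

**Step 4: the commutation relation.** We have $g'_\tau=z\vartheta$, where $z\in\hat T(k)$ is killed by all $\beta\in\Delta$. By (5.1), $\vartheta$ inverts $z$, so $(g'_\tau)^2=e$. Since $\tau$ acts trivially on $k$, (5.2) gives
$$g'_\sigma\,{}^\sigma g'_\tau=(g'_\tau)^{c(\sigma)}g'_\sigma=e^{\epsilon(\sigma)}g'_\tau g'_\sigma.$$
Write $g'_\sigma=x_\sigma n_\sigma$. By (5.1), the last identity says
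$$x_\sigma^2=e^{\epsilon(\sigma)}\,z\,u_\sigma({}^\sigma z)^{-1}.$$

Choose $h\in\hat T(k)$ with $h^2=z$, and set
$$\xi(\sigma)=h^{-1}g'_\sigma\,{}^\sigma h=t_\sigma n_\sigma.$$
Then $t_\sigma^2=e^{\epsilon(\sigma)}$. Since $\beta(h)=\pm1$, the vectors $\beta(h)X_\beta$ form an integral pinning, and $\xi(\sigma)$ preserves it.

As $t_{\sigma'}^4=1$, we have
$${}^\sigma t_{\sigma'}=t_{\sigma'}^{1+2\epsilon(\sigma)}=e^{\epsilon(\sigma)\epsilon(\sigma')}t_{\sigma'}.$$
So the cocycle relation $\xi(\sigma\sigma')=\xi(\sigma)\,{}^\sigma\xi(\sigma')$ becomes the required product formula.

The final identities and the pinning condition involve only $X_*(\hat T)\otimes\mu_4(k)$ and $\mathsf N^+(\mathbb Z)$, with no action on coefficients. An isomorphism $\mu_4(k)\cong\mu_4(\mathbb C)$ transports them to $\mathbb C$.

**Step 5: characteristic 2.** Here $\epsilon=0$. The data factor through a finite quotient of $\Gamma$. Realize that quotient as a Galois group over a field containing $\mathbb C$, and apply the case just proved. We obtain an integral pinning that is preserved by some element of each coset $\hat T[2]\,n_\sigma$.

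The set of all such elements is a profinite extension of $\Gamma$ by $Z[2]$. It splits, because $\operatorname{cd}_2\Gamma\le1$ in characteristic 2 [Se, II.2.2]. A splitting is the required $\xi$. ∎

### Proof of Theorem C

**(1)** Pull $\xi$ back to a section $W\to\mathcal Z$, and apply Proposition 5.1.

**(2)** Define $b:\mathcal Z\to Z(\hat H_e)$ by
$$b(z\,\xi(w))=(z,i^{\epsilon(w)}).$$
This is a cocycle, because $i^{\epsilon(w)}i^{\epsilon(w')}=(-1)^{\epsilon(w)\epsilon(w')}i^{\epsilon(ww')}$ and $(1,-1)=(e,1)$ in $\hat H_e$. So $(H_e,b)$ is a presentation, with $\chi=\kappa$. By (3.3),
$$b(z\,\xi(w))^2=(z^2e^{\epsilon(w)},1)=\psi(z\,\xi(w)).$$
Thus $\nu=1$, and (2.1) is the asserted pushout.

**(3)** Put $T_1=(\hat T\times\mathbb C^\times)/\langle(e,-1)\rangle$ and $T_2=(\hat T/Z)\times\mathbb C^\times$, with $\Gamma$ acting through $u$. The map $(t,c)\mapsto(tZ,c^2)$ gives an exact sequence
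$$1\to Z\to T_1\to T_2\to1.$$
Via $b$, splittings of (1.1) are the cocycles $W\to T_1$ lifting $(1,(-1)^\epsilon)$. Coboundaries lift, so it suffices to decide whether the cohomology class lifts.

Put $Y_i=X_*(T_i)$. The homotopy sequence gives an exact sequence
$$Y_1\to Y_2\to\pi_0(Z)\to0.$$
The loop $(0,1)\in Y_2$ lifts to a path ending at $(1,-1)=(e,1)$. So it maps to the class of $e$.

Write $\mathsf D(Y)=\operatorname{Hom}_\Gamma(Y,C_E)$. By [L2, Theorem 1], $H^1(W,T_i)$ is functorially the character group of $\mathsf D(Y_i)$. Our class corresponds to the character $f\mapsto\kappa(f(0,1))$ of $\mathsf D(Y_2)$. Consider the exact sequence
$$1\to\mathsf D(\pi_0(Z))\to\mathsf D(Y_2)\to\mathsf D(Y_1).$$
The last map is proper. Indeed, some equivariant composite $Y_2\to Y_1\to Y_2$ is multiplication by a positive integer, and power maps on $C_E$ are proper.

By Pontryagin duality, our character is therefore pulled back from $\mathsf D(Y_1)$ exactly when it is trivial on $\mathsf D(\pi_0(Z))$. This is the stated criterion.

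**(4)** In characteristic 2, $\xi$ is already a homomorphism. Otherwise $\epsilon\cup\epsilon\in H^2(\Gamma,\mathbb Z/2)$ is the class of the quaternion algebra $(-1,-1)$. It vanishes exactly when $-1$ is a sum of two squares. In that case, multiplying $\xi$ by suitable powers of $e$ makes it a continuous homomorphism on $\Gamma$. The remaining assertion is Example 6.1. ∎

## 6. Sharpness

**Example 6.1 (the exceptional fields).** Let $F$ be $\mathbb R$ or an odd-degree extension of $\mathbb Q_2$, so that $\kappa(-1)=-1$. Take
$$\hat G=(\mathrm{Spin}_7\times\mathrm{SL}_4)/\langle(-1,-1)\rangle.$$
Let $\Gamma$ act through $\epsilon$ by the pinned outer automorphism of $\mathrm{SL}_4$.

Let $\zeta$ generate the centre of $\mathrm{Spin}_6\subset\mathrm{Spin}_7$. Then $\zeta^2=-1$, and the centralizer of $\zeta$ is $\mathrm{Spin}_6$. Also $\zeta$ is conjugate to $\zeta^{-1}=-\zeta$, because $-1$ lies in the Weyl group of $B_3$.

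Let $\mathcal H$ be the centralizer in ${}^LG$ of $s=(\zeta,i)$. It is full, with
$$\hat H=(\mathrm{Spin}_6\times\mathrm{SL}_4)/\langle(-1,-1)\rangle.$$
It contains an extension of $W$ by a maximal torus, so $\mathcal H\to W$ splits. It is thus an ordinary endoscopic datum.

Elements with $\epsilon=1$ act on $Z$ by inversion. Hence
$$f(\zeta^a,i^b)=(\sqrt{-1})^{a+b}$$
is an equivariant homomorphism $Z\to F(\sqrt{-1})^\times$.

The sums of positive coroots for $B_3$ and $D_3$ are $(6,4,2)$ and $(4,2,0)$. Their difference pairs to $3$ with the spin weight $(\frac12,\frac12,\frac12)$. So $e=(\zeta^2,1)$ and $f(e)=-1$. By Theorem C(3), there is no L-embedding.

This datum is defined over $\mathbb Q$. There the class of (1.1) has order exactly 2, since it is killed by 2 and is nontrivial at the real place.

**Example 6.2 (base change).** Given $m$, choose an odd prime $p\equiv1\pmod m$, and put $N=p-1$. Let $F$ be $\mathbb Q$ or $\mathbb Q_p$, and let $E\subset F(\mu_p)$ have degree $m$. Take $G=\operatorname{Res}_{E/F}\mathrm{PGL}_N$. Then $\hat G=\mathrm{SL}_N^m$, and a generator $\sigma$ of $\operatorname{Gal}(E/F)$ acts by a cyclic shift $\hat\theta$.

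Let $\zeta\in\mathbb C^\times$ have order $mN$, and put $s=(\zeta^m,1,\dots,1)\in Z(\hat G)$. Let $\mathcal H\subset{}^LG$ be the fixed group of $\operatorname{Int}(s)\circ(\hat\theta\rtimes\mathrm{id})$.

In $\hat G\rtimes\operatorname{Gal}(E/F)$, this group is generated by the diagonal $\mathrm{SL}_N$ and $x=s\rtimes\sigma$. The element $x$ centralizes $\mathrm{SL}_N$, and $x^m$ is the scalar $\zeta^m$. Sending $x$ to the scalar $\zeta$ gives
$$\mathcal H\cong\{(g,w)\in\mathrm{GL}_N(\mathbb C)\times W:\ \det g=\omega(w)\},$$
where $\omega$ is a faithful character of $\operatorname{Gal}(E/F)$. This extension is split by $\operatorname{diag}(\omega,1,\dots,1)$, so it is a twisted endoscopic datum. We have
$$\mathcal Z=\{(c,w)\in\mathbb C^\times\times W:\ c^N=\omega(w)\}.$$

If $\psi$ is a $d$-structure, then $(c,w)\mapsto c^d\psi(c,w)^{-1}$ descends to a character $\eta$ of $W$ with $\eta^N=\omega^d$. Restrict, by class field theory, to $\mu_{p-1}(\mathbb Q_p)$. There $\eta^N$ is trivial, while $\omega$ has order $m$. Hence $m\mid d$.

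*Proof of Theorem B(3).* Example 6.2 gives the local assertion. Over $\mathbb Q$, take the product of Examples 6.1 and 6.2, with $\hat\theta$ acting trivially on the first factor. If $d$ kills the class of (1.1) for the product, it kills the class for each factor. So $2\mid d$ and $m\mid d$. ∎
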